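# Pressure and the limit of intermittency in turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above third order, the exact equations for the velocity structure functions contain pressure and viscous terms that are usually modelled or dropped. Gotoh and Nakano found numerically that the relative pressure acceleration of two points, averaged at fixed longitudinal velocity increment $U$, is close to a parabola with leading term $\hat a_2U^2/r$. They left $\hat a_2$ undetermined and argued qualitatively that such a pressure reduces intermittency. We show that the viscous term has a definite sign when approaching and separating pairs are treated separately. This bounds the pressure term by velocity statistics without closure. We compute $\hat a_2$ in closed form for Gaussian fields and obtain $0.219$ for the Kolmogorov spectrum. We then prove that the parabola, even as a one-sided bound on approaching pairs, controls the high-order structure functions uniformly in the viscosity. It forces the scaling exponents to grow with slope at least $\min(\hat a_2,\zeta_2/2,1-\zeta_2)$. A fixed positive curvature and saturation of the exponents therefore exclude each other.

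## 1. Introduction

Kolmogorov's theory [1] assigns the exponent $q/3$ to the $q$th moment of a velocity increment. Measured exponents fall below this line for $q>3$, and it is not known how slowly they may grow. For a unit vector $\mathbf e$, write

$$
\mathbf w=\mathbf u(\mathbf x+r\mathbf e)-\mathbf u(\mathbf x),\qquad U=\mathbf e\cdot\mathbf w,\qquad \mathbf v=\mathbf w-U\mathbf e ,
$$

and let $V$ be one transverse component. The structure functions are $S_{m,n}=\langle U^mV^n\rangle\propto r^{\zeta_{m,n}}$, and we abbreviate $\zeta_2=\zeta_{2,0}$.

Hill [2] and Yakhot [3] derived their exact equations. In steady isotropic turbulence, those of even order read

$$
\frac{dS_{2n,0}}{dr}+\frac2rS_{2n,0}=\frac{2(2n-1)}{r}S_{2n-2,2}+(2n-1)\langle U^{2n-2}\Pi\rangle+\cdots, \tag{1}
$$

where the dots stand for viscous and forcing terms, and

$$
\Pi=-\mathbf e\cdot[\nabla p(\mathbf x+r\mathbf e)-\nabla p(\mathbf x)]
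$$

is the relative pressure acceleration.

Gotoh and Nakano [4] showed by direct numerical simulation (DNS) that the pressure term in (1) is appreciable. Their data and two exact constraints led them to the quadratic law

$$
r\langle\Pi\,|\,U\rangle=\hat a_2\Big(U^2-\frac{S_{3,0}}{S_{2,0}}U-S_{2,0}\Big). \tag{2}
$$

They expected $\hat a_2$ to be a positive constant in the inertial range, but had no theory for its value. They attributed the departures from (2) at large amplitude to a shortage of samples. Following Kraichnan [5], they also argued that the pressure weakens intermittency by opposing the formation of shocks.

Yakhot [6] modified this model to obtain explicit exponents, and Sreenivasan and Yakhot [7] gave a closure whose exponents saturate at high order. The latter theory drops the viscous term from (1) in the inertial range. Iyer, Sreenivasan and Yeung [8] observed transverse exponents levelling off near 2. Peters et al. [9] derived equations for the pressure and viscous terms themselves, which are again unclosed.

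Boffetta, Cencini and Davoudi [10] measured conditional pressure increments in two dimensions. Wilczek and Meneveau [11] computed the conditional pressure Hessian of a Gaussian field, which corresponds to the limit $r\to0$.

On the rigorous side, Drivas [12] obtained viscosity-independent bounds at orders two and three from the Kolmogorov laws and an alignment hypothesis. Seregin and Šverák [13] and Constantin [14] gave pressure criteria for regularity at fixed viscosity. We know of no earlier theorem that connects the conditional average (2) to the scaling exponents.

This paper establishes such a connection. Section 2 bounds the pressure term without closure, and Section 3 computes $\hat a_2$ for Gaussian fields at inertial separations. Section 4 supplies a kinematical inequality. Section 5 contains the main result, Eqs. (19) and (21): the curvature of the conditional pressure limits the intermittency at all orders. Section 6 gives its counterpart for a single solution.

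## 2. Dynamical relations for approaching and separating pairs

Consider incompressible Navier–Stokes flow of unit density in a periodic box. The force is $\sum_k\mathbf f_k(\mathbf x)\dot\beta_k(t)$, with smooth solenoidal $\mathbf f_k$ and independent Brownian motions $\beta_k$. Its smoothness gives

$$
F\equiv\sum_k\big(\mathbf e\cdot[\mathbf f_k(\mathbf x+r\mathbf e)-\mathbf f_k(\mathbf x)]\big)^2\le F_0r^2 .
$$

As is usual in deriving exact relations, we assume that the solution is smooth and that it and its derivatives have finite moments. Brackets denote the average over the ensemble, the position $\mathbf x$ and the direction $\mathbf e$, so isotropy is not needed. The norm $\|\cdot\|_q$ is the $L^q$ norm over ensemble and position.

Subtract the equations of motion at the two points and project on $\mathbf e$. With $\mathbf r=r\mathbf e$ we have $\mathbf w\cdot\nabla_{\mathbf r}\mathbf e=\mathbf v/r$, so

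$$
\partial_tU+\mathbf u(\mathbf x)\cdot\nabla_{\mathbf x}U+\mathbf w\cdot\nabla_{\mathbf r}U=\frac{|\mathbf v|^2}{r}+\Pi+\nu\nabla^2_{\mathbf x}U+\text{force}.
$$

Apply Itô's formula to a $C^2$ function $\phi(U,r)$ and average. The $\mathbf x$ advection vanishes. Since $\nabla_{\mathbf r}\cdot\mathbf w=0$, the $\mathbf r$ advection is a divergence, and its directional average retains only the radial flux. Integrating the viscous term by parts in $\mathbf x$ gives

$$
\begin{aligned}
\partial_t\langle\phi\rangle+\frac1{r^2}\partial_r\big(r^2\langle U\phi\rangle\big)
={}&\langle U\phi_r\rangle+\Big\langle\phi_U\Big(\frac{|\mathbf v|^2}{r}+\Pi\Big)\Big\rangle\\
&-\nu\langle\phi_{UU}|\nabla_{\mathbf x}U|^2\rangle+\tfrac12\langle F\phi_{UU}\rangle .
\end{aligned}\tag{3}
$$

Equation (1) comes from $\phi=U^{2n-1}$. This function is not convex, so the viscous term has no sign. We use convex functions instead, as in the entropy method for conservation laws [15] and its application to Burgers increments [16].

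Let $U_\pm=\max(\pm U,0)$ and $M_q^\pm=\langle U_\pm^q\rangle$. For real $q>3$, define

$$
z_q^\pm=\frac{d\ln M_q^\pm}{d\ln r},\qquad
a_q^\pm=\frac{r\langle U_\pm^{q-2}\Pi\rangle}{M_q^\pm},\qquad
\kappa_q^\pm=\frac{\langle U_\pm^{q-2}|\mathbf v|^2\rangle}{M_q^\pm},
$$

$$
d_q^\pm=\frac{(q-2)\nu r\langle U_\pm^{q-3}|\nabla_{\mathbf x}U|^2\rangle}{M_q^\pm},\qquad
b_q^\pm=\frac{(q-2)r\langle FU_\pm^{q-3}\rangle}{2M_q^\pm}.
$$

Thus $z_q^\pm$ is a local scaling exponent, and $a_q^\pm$ is the effective curvature of $\langle\Pi|U\rangle$ at the amplitudes selected by order $q$. In a statistically steady state, the choice $\phi=U_\pm^{q-1}/(q-1)$ turns (3) into

$$
\frac{z_q^\pm+2}{q-1}=a_q^\pm+\kappa_q^\pm\mp d_q^\pm\pm b_q^\pm . \tag{4}
$$

The quantities $\kappa_q^\pm$ and $d_q^\pm$ are nonnegative. Hölder's inequality bounds the forcing term:

$$
0\le b_q^\pm\le\frac q2\,\frac{F_0r^3}{(M_q^\pm)^{3/q}} . \tag{5}
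$$

It is negligible at small $r$ whenever $M_q^\pm$ scales with an exponent below $q$. Discarding $d_q^\pm$ from (4) gives the first result.

**Result 1.** *In a steady state, at every separation, viscosity and order $q>3$,*

$$
a_q^-\le\frac{z_q^-+2}{q-1}-\kappa_q^-+b_q^-,\qquad
a_q^+\ge\frac{z_q^++2}{q-1}-\kappa_q^+-b_q^+ . \tag{6}
$$

Both relations are equalities for smooth steady Euler flows. Their right sides contain neither pressure nor velocity gradients. Under (2),

$$
a_q^\pm=\hat a_2\Big(1\mp\frac{S_{3,0}M^\pm_{q-1}}{S_{2,0}M_q^\pm}-\frac{S_{2,0}M^\pm_{q-2}}{M_q^\pm}\Big).
$$

Whenever the two factors in parentheses are positive, (6) therefore confines $\hat a_2$ to an interval fixed by velocity increments and the forcing.

## 3. Conditional average in a Gaussian field

Let $\mathbf u$ be a smooth, homogeneous, isotropic, solenoidal Gaussian field on $\mathbb R^3$ with zero mean. Its pressure satisfies

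$$
\nabla p(\mathbf x)=\frac1{4\pi}\int\frac{\mathbf y-\mathbf x}{|\mathbf y-\mathbf x|^3}Q_{\mathbf u}(\mathbf y)\,d\mathbf y,\qquad Q_{\mathbf u}=\partial_iu_j\,\partial_ju_i .
$$

Fix the pair of points $0$ and $r\mathbf e$, and put $\boldsymbol\psi(\mathbf y)=\langle\mathbf u(\mathbf y)U\rangle$. Gaussian regression, used similarly in [11], writes $\mathbf u$ as $U\boldsymbol\psi/S_{2,0}$ plus a centred field independent of $U$. Since $\langle Q_{\mathbf u}\rangle=0$,

$$
\langle Q_{\mathbf u}|U\rangle=\frac{U^2-S_{2,0}}{S_{2,0}^2}\,Q_{\boldsymbol\psi}.
$$

Hence (2) is exact for this field, with $S_{3,0}=0$.

Let $D_{ij}$ be the second-order structure tensor and $\mathbf g(\mathbf y)=D(\mathbf y)\mathbf e$. Then $\boldsymbol\psi=\frac12[\mathbf g(\mathbf y)-\mathbf g(\mathbf y-r\mathbf e)]$. This is odd about the midpoint of the pair, so the two points contribute equally to $\Pi$. With $s=|\mathbf y|$, $\hat{\mathbf y}=\mathbf y/s$ and $\mu=\hat{\mathbf y}\cdot\mathbf e$,

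$$
\hat a_2=\frac{r}{2\pi S_{2,0}^2}\int\frac{\mu}{s^2}\,Q_{\boldsymbol\psi}\,d\mathbf y . \tag{7}
$$

Take the spectrum $E(k)\propto k^{-1-\xi}(e^{-k^2\eta^2}-e^{-k^2\Lambda^2})$ with $0<\xi<1$, and let $\eta\to0$ and $\Lambda\to\infty$. In units with $r=S_{2,0}=1$, the limit is

$$
\mathbf g=\tfrac12s^\xi[(2+\xi)\mathbf e-\xi\mu\hat{\mathbf y}],
$$

$$
A_{ij}\equiv\partial_jg_i=\frac\xi2s^{\xi-1}\big[(2+\xi)e_i\hat y_j-\hat y_ie_j+(2-\xi)\mu\hat y_i\hat y_j-\mu\delta_{ij}\big]. \tag{8}
$$

The cutoffs act on $A$ as convolutions with Gaussians. The bounds $|A|\le Cs^{\xi-1}$ and $|\nabla A|\le Cs^{\xi-2}$ therefore hold uniformly in $\eta$ and $\Lambda$.

In $Q_{\boldsymbol\psi}=\frac14\operatorname{tr}[A(\mathbf y)-A(\mathbf y-\mathbf e)]^2$, the term $\operatorname{tr}A(\mathbf y)^2$ is even and can be removed from (7) on the ball $s<1/2$. The remaining integrand is $O(s^{\xi-3})$ at the origin, $O(|\mathbf y-\mathbf e|^{2\xi-2})$ at $\mathbf e$, and $O(s^{2\xi-6})$ at infinity. Dominated convergence justifies the limit, which is analytic in $0<\operatorname{Re}\xi<1$.

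It thus suffices to compute for $\xi<1/2$, where the terms converge separately at infinity. The even term then drops out altogether, leaving $\hat a_2=\frac12T_1-T_2$ with

$$
T_1=\int\frac{\mu}{4\pi s^2}\operatorname{tr}A(\mathbf y-\mathbf e)^2\,d\mathbf y,\qquad
T_2=\int\frac{\mu}{4\pi s^2}\operatorname{tr}[A(\mathbf y)A(\mathbf y-\mathbf e)]\,d\mathbf y .
$$

For $T_1$, Eq. (8) gives, in terms of Legendre polynomials $P_l$,

$$
\operatorname{tr}A^2=\frac{\xi^2}{6}s^{2\xi-2}\big[2(5+\xi)P_2(\mu)-(1+2\xi)\big].
$$

We have $T_1=\mathbf e\cdot\nabla p_0(-\mathbf e)$, where $p_0$ is the solution of $-\nabla^2p_0=\operatorname{tr}A^2$ that is homogeneous of degree $2\xi$. Using $\nabla^2(s^{2\xi}P_l)=(2\xi-l)(2\xi+l+1)s^{2\xi-2}P_l$, we find

$$
T_1=-\frac{\xi^2(1+3\xi)}{2(1-\xi)(3+2\xi)} . \tag{9}
$$

For $T_2$, put $\tilde{\mathbf g}(\mathbf y)=\mathbf g(\mathbf y-\mathbf e)-\mathbf g(-\mathbf e)$ and integrate by parts, using $\partial_iA_{ij}=0$. Here and in the next two steps, the boundary terms on a sphere of radius $R$ are $O(R^\xi)$ as $R\to0$ and $O(R^{2\xi-1})$ as $R\to\infty$, so they vanish. We obtain

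$$
T_2=-\frac{\xi}{8\pi}\int s^{\xi-4}\big\{[2+\xi-(7+\xi)\mu^2]\hat{\mathbf y}+\mu\mathbf e\big\}\cdot\tilde{\mathbf g}\,d\mathbf y .
$$

Gradients integrate to zero against the solenoidal field $\tilde{\mathbf g}$. Now $s^{\xi-4}\hat{\mathbf y}$ is a gradient, and

$$
\nabla(s^{\xi-3}\mu^2)=s^{\xi-4}[(\xi-5)\mu^2\hat{\mathbf y}+2\mu\mathbf e].
$$

The expression in braces may therefore be replaced by $-3(3+\xi)\mu\mathbf e/(5-\xi)$. One more integration by parts, with $s^{\xi-4}\mu=-\mathbf e\cdot\nabla s^{\xi-3}/(3-\xi)$, gives

$$
T_2=\frac{3\xi(3+\xi)}{8\pi(3-\xi)(5-\xi)}\int s^{\xi-3}A_\parallel(\mathbf y-\mathbf e)\,d\mathbf y, \tag{10}
$$

where

$$
A_\parallel=\mathbf e\cdot A\mathbf e=\frac\xi5s^{\xi-1}[(3+\xi)P_1+(2-\xi)P_3].
$$

For a spherical harmonic $Y_l$ and $0<\gamma<3$, the Fourier transform of $|\mathbf y|^{\gamma-3}Y_l$, with kernel $e^{-2\pi i\mathbf k\cdot\mathbf y}$, is [17, Ch. IV]

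$$
i^{-l}\pi^{3/2-\gamma}\,\frac{\Gamma(\frac{l+\gamma}2)}{\Gamma(\frac{l+3-\gamma}2)}\,|\mathbf k|^{-\gamma}Y_l .
$$

Apply this with $\gamma=\xi$, $\xi+2$ and $2\xi+2$. It shows that the convolution of $s^{\xi-3}$ with $s^{\xi-1}P_l$ is $C_ls^{2\xi-1}P_l$, where

$$
C_1=\pi^{3/2}\frac{\Gamma(\frac\xi2)\,\Gamma(\frac{3+\xi}2)\,\Gamma(1-\xi)}{\Gamma(\frac{3-\xi}2)\,\Gamma(1-\frac\xi2)\,\Gamma(\frac32+\xi)},\qquad
C_3=\frac{2(3+\xi)(1-\xi)}{(2-\xi)(3+2\xi)}C_1 . \tag{11}
$$

The integral in (10) is this convolution evaluated at $-\mathbf e$, and equals $-\xi(3+\xi)C_1/(3+2\xi)$. Combining this with (9) completes the calculation.

**Result 2.** *For a Gaussian field with $S_{2,0}\propto r^\xi$ and $0<\xi<1$, the quadratic law holds in the inertial range with*

$$
\hat a_2=\frac{\xi^2}{4(3+2\xi)}\left[\frac{3(3+\xi)^2\,C_1}{2\pi(3-\xi)(5-\xi)}-\frac{1+3\xi}{1-\xi}\right]. \tag{12}
$$

For $\xi=2/3$ we have $C_1\approx27.65$, and

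$$
\hat a_2=\frac1{39}\Big(\frac{363\,C_1}{182\,\pi}-9\Big)\approx0.219 .
$$

There is an independent check. Continuing (12) to the smooth case $\xi=2$ gives $C_1=-\pi/5$ and $\hat a_2=9/14$. The Gaussian pressure Hessian of [11], whose strain coefficient is $-2/7$, gives $\frac12+\frac27\cdot\frac12=\frac9{14}$ for the conditional strain $\operatorname{diag}(1,-\frac12,-\frac12)$.

A rough comparison with DNS is also possible. In [4], the left side of (1) at fourth order is $1.2$ times the first term on the right. With $\zeta_{4,0}\approx1.3$, this means $r\langle U^2\Pi\rangle/S_{4,0}\approx0.18$. If skewness is neglected, (2) then puts $\hat a_2$ between $0.18$ and $0.28$ for any flatness above 3.

## 4. Kinematical relation for the negative increment

The upper bound in (6) concerns only approaching pairs. We now show that these pairs control the whole increment. The inequality is a relative of the fractional Korn inequality [18] and of the second-order lemma in [12], but it uses only the negative part of $U$.

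Let $W(r)=\langle U_-^q\rangle^{1/q}$ for $1\le q<\infty$, and $W(r)=\sup U_-$ for $q=\infty$. Write $\oint d\mathbf e$ for the normalized average over directions, and set

$$
\mathcal A_s\mathbf u(\mathbf x)=3\oint\mathbf e\,[\mathbf e\cdot\mathbf u(\mathbf x+s\mathbf e)]\,d\mathbf e .
$$

Then $\mathcal A_s\mathbf u-\mathbf u=3\oint\mathbf e\,U\,d\mathbf e$. The flux of $\mathbf u$ through each sphere vanishes, so $\oint U\,d\mathbf e=0$ and $\oint|U|\,d\mathbf e=2\oint U_-\,d\mathbf e$ at every point. Jensen's inequality gives $\|\mathcal A_s\mathbf u-\mathbf u\|_q\le6W(s)$.

Fix a smooth $\chi\ge0$ supported in $(1,2)$ with unit integral. Define

$$
\mathbf u_s=\int\chi(\tau)\mathcal A_{s\tau}\mathbf u\,d\tau=G_s*\mathbf u .
$$

The matrix kernel is $G_s(\mathbf y)=s^{-3}G(\mathbf y/s)$, where $G=3\chi(|\mathbf y|)\hat{\mathbf y}\hat{\mathbf y}/(4\pi|\mathbf y|^2)$ is smooth and compactly supported. From now on $C$ denotes absolute constants. We have

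$$
\omega(s)\equiv\|\mathbf u-\mathbf u_s\|_q\le6\int\chi(\tau)W(s\tau)\,d\tau\le Cs\int_s^{2s}\frac{W(r')}{r'^2}\,dr' . \tag{13}
$$

By isotropy of the kernel, the Fourier transform of each $G_s$ is a combination of the identity and $\hat{\mathbf k}\hat{\mathbf k}$. These convolutions therefore commute, and

$$
\mathbf u_s-\mathbf u_{2s}=G_s*(\mathbf u-\mathbf u_{2s})-G_{2s}*(\mathbf u-\mathbf u_s).
$$

Putting a derivative on the kernels gives

$$
\|\nabla(\mathbf u_s-\mathbf u_{2s})\|_q\le C[\omega(s)+\omega(2s)]/s .
$$

Fix a length $L$. For $r\le L/2$, let $J$ be the largest integer with $2^{J+1}r\le L$. Sum the last estimate over $s=2^jr$, $0\le j<J$, and use $\|\nabla\mathbf u_{2^Jr}\|_q\le C\|\mathbf u\|_q/L$. Since $\|\mathbf w\|_q\le2\omega(r)+r\|\nabla\mathbf u_r\|_q$, Eq. (13) yields

$$
\|\mathbf w\|_q\le Cr\int_r^L\frac{W(s)}{s^2}\,ds+C\frac rL\|\mathbf u\|_q \tag{14}
$$

for every direction $\mathbf e$. For $L/2<r\le L$, (14) follows from $\|\mathbf w\|_q\le2\|\mathbf u\|_q$. Only separations larger than $r$ enter, so no information about the dissipation range is needed.

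## 5. Implication for the scaling exponents

The mechanism can be seen on a single pair. If $dr/dt=U<0$ and $dU/dt\ge aU^2/r$, then $|U|r^{-a}$ cannot increase as the points approach. Equation (4) lets us prove a statistical version, with viscosity included.

Put $\rho=r/L$. Suppose that a steady state satisfies, at one order $q>3$ and for $\ell\le r\le L$,

$$
r\langle U_-^{q-2}\Pi\rangle\ge aM_q^--B\rho^\sigma M_{q-1}^--B^2\rho^{2\sigma}M_{q-2}^- , \tag{15}
$$

with constants $a$, $B>0$ and $0<\sigma\le1$. Increasing $B$ preserves (15), so we take $B^3\ge qF_0L^3/2$.

This hypothesis is weaker than that of [4]. Suppose (2) holds with constant $\hat a_2>0$, together with $S_{2,0}\propto r^{\zeta_2}$ and the $4/5$ law. Multiplying (2) by $U_-^{q-2}$ and averaging gives (15) at every order, with

$$
a=\hat a_2,\qquad\sigma=\min(\zeta_2/2,\,1-\zeta_2). \tag{16}
$$

For this step, (2) is needed only for $U<0$ and only as a lower bound.

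Choose any $\theta$ such that

$$
0<\theta<\sigma,\qquad q\theta\le(q-1)a-2 . \tag{17}
$$

Consider a separation at which $W\ge B\rho^\sigma$, and set $\epsilon=B\rho^\sigma/W\le1$. Hölder's inequality gives $M_{q-j}^-\le W^{q-j}$, so (15) implies $a_q^-\ge a-\epsilon-\epsilon^2$. Equation (5) implies $b_q^-\le\epsilon^3$. Since $\kappa_q^-\ge0$, the first inequality in (6) becomes

$$
z_q^-+2\ge(q-1)(a-3\epsilon).
$$

Now $z_q^-=q\,d\ln W/d\ln\rho$. With (17), this gives

$$
\frac{d}{d\rho}\big(W\rho^{-\theta}\big)\ge-3B\rho^{\sigma-\theta-1}.
$$

Integrate upward in $\rho$, stopping when either $W=B\rho^\sigma$ or $\rho=1$. At the stopping point, $W\rho^{-\theta}$ is at most $B$ in the first case and at most $2\|\mathbf u\|_q$ in the second. Hence

$$
W(r)\le\Big(2\|\mathbf u\|_q+\frac{4B}{\sigma-\theta}\Big)\rho^\theta . \tag{18}
$$

Where $W<B\rho^\sigma$, (18) holds trivially, so it holds throughout $\ell\le r\le L$. Substituting it in (14) proves the main result.

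**Result 3.** *If a steady state satisfies (15) at order $q$, with $B^3\ge qF_0L^3/2$, then for every $\theta$ in (17) and every $\ell\le r\le L$,*

$$
\|\mathbf w\|_q\le\frac{C}{1-\theta}\Big(\|\mathbf u\|_q+\frac{B}{\sigma-\theta}\Big)\Big(\frac rL\Big)^{\theta}. \tag{19}
$$

*The constant $C$ is absolute. In particular, it does not depend on $\nu$ or $\ell$.*

No power law at order $q$ has been assumed, and no term of the equations has been neglected.

To pass to exponents, let $\nu\to0$ and $\ell\to0$ with $L$, $a$ and $\sigma$ fixed, and with $B$ and the one-point moment $\|\mathbf u\|_q$ bounded. Since $|S_{m,n}|\le\langle|\mathbf w|^{m+n}\rangle$, every longitudinal, transverse or mixed exponent of total order $q$ satisfies

$$
\zeta_{m,n}\ge\min\{(q-1)a-2,\ q\sigma\}. \tag{20}
$$

Let $\zeta_q$ denote the exponents of any one of $\langle|U|^q\rangle$, $\langle|V|^q\rangle$ or $\langle|\mathbf w|^q\rangle$. The same bound applies to them. By Hölder's inequality, $\zeta_q$ is concave, so each of its chords has slope at least $h_\infty=\lim_{q\to\infty}\zeta_q/q$.

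If (15) holds at arbitrarily high orders with the same $a$ and $\sigma$, then (20) gives $h_\infty\ge\min(a,\sigma)$. Under the quadratic law, therefore,

$$
\zeta_{q'}-\zeta_q\ge(q'-q)\,\min\big(\hat a_2,\ \zeta_2/2,\ 1-\zeta_2\big)\qquad(q'>q>0). \tag{21}
$$

This has three consequences.

First, the quadratic law with $\hat a_2>0$ excludes saturation. Take $\zeta_2=0.701$ as in [4], $\zeta_3=1$, and the Gaussian value $\hat a_2=0.219$. Then (21) requires $\zeta_q\ge1+0.219(q-3)$ for $q\ge3$. In particular $\zeta_{12}>2.9$, also for transverse increments.

Second, if $h_\infty<\min(\zeta_2/2,1-\zeta_2)$, then $\hat a_2\le h_\infty$. A curvature that persists at all amplitudes cannot exceed the exponent of the most singular increments.

Third, suppose the exponents saturate at $\zeta_\infty$, as predicted in [7] and reported for transverse increments in [8]. For $q>\zeta_\infty/\sigma$, Eq. (20) then allows (15) only with

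$$
a\le\frac{\zeta_\infty+2}{q-1}. \tag{22}
$$

The conditional average must then fall below the parabola at large negative $U$. Such a departure would be required by the equations of motion and would survive unlimited sampling.

Positivity of $a$ is essential. The parallel flow $\mathbf u=(\Theta(x_2),0,0)$ is a steady Euler solution with $\Pi=0$, so it satisfies (15) with $a=0$. As $\Theta$ tends to a square wave, its exponents become $\zeta_q=1$ for all $q\ge1$.

## 6. Implication for a single solution

The same mechanism gives a pointwise estimate, in the spirit of Oleinik's one-sided bound [19] and the modulus-of-continuity method [20]. Let $\mathbf u$ be a smooth unforced periodic solution on $[0,T)$ with $\nu\ge0$. Averages are now over position and direction at fixed time. Suppose that for some $0<a<1$ and $K>0$, at all times and all $0<r\le L$,

$$
r\langle\Pi\,|\,U\rangle\ge aU^2\qquad\text{for }U<-K\rho^a . \tag{23}
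$$

For $N\ge K$, put $Y=\max(-U\rho^{-a}-N,0)$ and take $\phi=Y^3$ in (3). This function is convex in $U$, with $\phi_U=-3\rho^{-a}Y^2$ and $U\phi_r=3a\rho^{-a}Y^2U^2/r$. The right side of (3) is therefore at most

$$
3\rho^{-a}\big\langle Y^2(aU^2/r-\Pi)\big\rangle .
$$

This is nonpositive by (23), because $Y$ depends only on $U$ and $r$. Smoothness and $a<1$ make $Y$ vanish near $r=0$. Integrating (3) with weight $r^2$ gives

$$
\frac d{dt}\int_0^Lr^2\langle Y^3\rangle\,dr\le L^2\langle U_-Y^3\rangle\big|_{r=L}. \tag{24}
$$

It remains to control the inflow at $r=L$. Fix $s$ by $6(2s/L)^a=1/8$. Since the energy does not increase, $\|\mathbf u_s(t)\|_\infty\le c_s\|\mathbf u(0)\|_2$, where $c_s$ depends only on $s$ and the box. Choose $N\ge\max(K,8c_s\|\mathbf u(0)\|_2)$ large enough that $Y\equiv0$ for $r\le L$ at $t=0$.

Suppose that $Y\equiv0$ for $r\le L$ up to some time. The first inequality in (13), with $q=\infty$, gives $\|\mathbf u-\mathbf u_s\|_\infty\le N/8$, so $\|\mathbf u\|_\infty\le N/4$. By continuity, $\|\mathbf u\|_\infty\le N/2$ for a short further time. During that time $Y=0$ at $r=L$, so (24) keeps $Y\equiv0$.

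The set of times up to which $Y\equiv0$ is thus open, and it is closed by continuity. Hence $U_-\le N\rho^a$ and $\|\mathbf u\|_\infty\le N/4$ on all of $[0,T)$. Applying (14) with $q=\infty$ finishes the proof.

**Result 4.** *Under (23),*

$$
\sup_{t<T}\|\mathbf u(t)\|_{C^a}\le c\,\big(K+\|\mathbf u(0)\|_{C^a}\big), \tag{25}
$$

*where $c$ depends only on $a$, $L$ and the box, and not on $\nu$ or $T$.*

For $\nu>0$, a bounded solution continues smoothly [21]. An unforced Navier–Stokes singularity would therefore have to violate (23) for every $a\in(0,1)$ and every $K$.

## 7. Summary

Treating approaching and separating pairs separately gives the viscous term a sign and yields the closure-free bounds (6). For Gaussian fields the quadratic law is exact, and the coefficient left open by Gotoh and Nakano is given by (12).

Their qualitative argument that pressure weakens intermittency becomes the estimate (19), which is uniform in the viscosity. Under their law, the exponents obey (21) and cannot saturate. Conversely, saturation allows a curvature of at most $(\zeta_\infty+2)/(q-1)$ on approaching pairs at high order $q$. For a single solution, a tail curvature $a$ gives Hölder continuity with the same exponent.

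Results 1 and 3 assume a smooth steady state, and Results 3 and 4 are conditional on the pressure inequalities (15) and (23). We have not proved that real turbulence satisfies either inequality. Result 2 is exact for Gaussian fields, which carry no energy flux, so it is only an approximation to the turbulent value. A DNS measurement of $a_q^-$ at increasing order would show whether the curvature persists in the tail or decays as saturation requires.
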